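\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\sStrat}{\mathrm{sStrat}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hol}{\operatorname{HoLink}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Exit}{\operatorname{Exit}}
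\newcommand{\St}{\operatorname{St}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\hc}{\mathrm{h}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Stratified homotopy theories over arbitrary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douteau and Waas proved that, over a poset, realization and singular simplices identify the homotopy theories of stratified simplicial sets and of stratified spaces. We show that the poset can be replaced by any small category. This covers spaces with an arbitrary partition, as well as the sheaves with representable stalks studied by Weiss. The proof rests on a direct computation of the homotopy links of a realization. As a consequence, the restriction to layered $\infty$-categories disappears from the stratified homotopy hypothesis: spaces stratified over categories model all small $\infty$-categories. Moreover, every small $\infty$-category comes from a stratified Hausdorff space whose singular simplicial set is already a quasi-category. We show that triangulable spaces do not suffice for this last statement.
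\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stratification is commonly encoded as a continuous map $X\to P$ to a poset \cite[Appendix A]{HA}. Since the work of Quinn \cite{Quinn} and Miller \cite{Miller}, the homotopy theory of such objects has been studied through homotopy links, which are spaces of stratified maps from a simplex to $X$. Douteau \cite{DouTop,DouSimp} used them to define weak equivalences in the categories $\Top_P$ and $\sS_P$ of stratified spaces and stratified simplicial sets. The main theorem of Douteau and Waas \cite[Theorem 1.1]{DW} says that the adjunction $|-|_P\dashv\Sing_P$ induces an equivalence between the two homotopy categories, both for fixed and for varying $P$. Waas \cite{Waas} later turned it into a Quillen equivalence of left semi-model categories. Haine \cite{Haine} and Waas \cite{Waas} also proved forms of the stratified homotopy hypothesis conjectured in \cite{AFR}. In the form of \cite[Theorem B]{Waas}, it says that poset-stratified spaces model the \emph{layered} $\infty$-categories, those in which all endomorphisms are invertible.

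All of these results need the base to be a poset. Exit paths then never return to a stratum they have left, and the base records at most one way of passing from one stratum to another. In this paper we drop both restrictions.

A map $c\colon X\to P$ is continuous exactly when there is an arrow $c(x)\to c(y)$ for all $y$ close to $x$. To stratify $X$ over a small category $C$, one chooses such arrows coherently (Definition \ref{def:space}). This is a pointwise description of the sheaves with representable stalks of Weiss \cite{Weiss}; see also \cite{Moerdijk}. If $C$ has non-trivial isomorphisms, one must decide which of them a stratified map may use. We allow every choice. A \emph{base} is a small category $C$ together with a subgroupoid $H\subset C$ containing all objects, and $H$ is usually left out of the notation. Each base has categories $\Top_C$ and $\sS_C=\sS/N(C)$, with weak equivalences detected by homotopy links. Letting the base vary gives categories $\Strat$ and $\sStrat$. Our main result is the following (Theorem \ref{thm:main}).

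\begin{theorem}\label{thm:A}
For every base $C$, the adjoint functors $|-|_C\dashv\Sing_C$ preserve and reflect weak equivalences, and their unit and counit are weak equivalences. They induce equivalences
\[
\Ho\sS_C\simeq\Ho\Top_C,\qquad \Ho\sStrat\simeq\Ho\Strat,
\]
and equivalences of the corresponding simplicial localizations.
\end{theorem}

For posets this is \cite[Theorem 1.1 and Remark 5.4]{DW}, which we do not use in the proof. For a preorder, with $H$ trivial, it is a statement about the ordinary category of spaces over an Alexandrov space, with no separation axiom. In particular it applies to spaces with an arbitrary partition, whose strata need not be locally closed.

As in the case of posets, the common homotopy theory is one of diagrams (Theorem \ref{thm:diagrams}).

\begin{theorem}\label{thm:B}
For every base $C$, homotopy links identify the $\infty$-category underlying $\Top_C$ with that of presheaves of spaces on an explicit ordinary category $R(C)$.
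\end{theorem}

The extra generality removes the word ``layered'' from the stratified homotopy hypothesis. Write $\Exit(X)$ for the simplicial set underlying $\Sing_C(X)$, and $\hc K$ for the homotopy category of a simplicial set $K$. The next statement combines Theorems \ref{thm:all} and \ref{thm:fibrant}.

\begin{theorem}\label{thm:C}
Let $W$ be the class of maps in $\Strat$ that $\Exit$ sends to Joyal equivalences. Then $\Exit$ induces an equivalence
\[
\Strat[W^{-1}]\simeq\mathrm{Cat}_\infty .
\]
Furthermore, for every quasi-category $K$ there is a Hausdorff space $BK$, stratified over $\hc K$, such that $\Exit(BK)$ is a quasi-category equivalent to $K$.
\end{theorem}

One might hope to take $|K|$ in place of $BK$. This fails already over a poset with three elements, and so does every other triangulable space (Proposition \ref{prop:spiral}). We do not extend the semi-model structures of \cite{Waas}. Over a general base there is no literal analogue of them, since $\Top_C$ need not have a terminal object (Example \ref{ex:bases}).

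Let us say where the new difficulty lies. The comparison of links in \cite{DW} sorts the vertices of a simplex by stratum and rescales each group. Over a category these groups can be interleaved, and a neighborhood of a stratum need not retract onto it, because one point may be close to the stratum in several ways. We therefore work with \emph{blocks} of vertices, which form a sheaf on $|K|$, and deform points towards a block instead of a stratum. Three ingredients are borrowed. Shrinking exit simplices one stratum at a time comes from \cite[Section 4]{DW}. Computing homotopy links from a deformation that preserves strata until its last moment is due to Quinn \cite{Quinn}, and to Waas \cite{WaasLinks} for longer flags. Viewing points of $|K|$ as step functions is due to Besser, Drinfeld and Grayson; see \cite{Drinfeld}.

Section \ref{sec:prelim} sets up the categories and the adjunction. Section \ref{sec:simp} computes simplicial homotopy links, and Section \ref{sec:real} compares them with topological ones. Section \ref{sec:equiv} deduces the equivalences of homotopy theories. Section \ref{sec:fibrant} constructs $BK$, and Appendix \ref{sec:app} contains the counterexample.

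\section{Preliminaries}\label{sec:prelim}

Fix a base $(C,H)$. The objects of $\Top_C$ may be taken among all topological spaces or, as in \cite{DW}, among $\Delta$-generated ones. This makes no difference, since we only probe them with CW-complexes. Auxiliary spaces carry their ordinary topologies.

\subsection{Stratified simplicial sets}

A \emph{flag} is a functor $\tau\colon[m]\to C$. We write $\tau_v$ for its objects and $\tau_{vw}\colon\tau_v\to\tau_w$ for its arrows. It defines an object $\Delta^\tau$ of $\sS_C=\sS/N(C)$. A map of flags $p\colon\tau'\to\tau$ is a monotone map with $\tau p=\tau'$. The category $\sS_C$ is simplicial, with $\Map(K,L)_q=\sS_C(K\times\Delta^q,L)$. A surjective map of flags is a simplicial homotopy equivalence, with inverse picking the least element of each fiber.

For $K\in\sS_C$, define $K^H\in\sS_C$ as follows. A simplex of $K^H$ over $\sigma$ is a pair $(\kappa,h)$, where $\kappa$ is a simplex of $K$ over some $\sigma'$ and $h\colon\sigma\Rightarrow\sigma'$ is a natural transformation with components in $H$. The functor $K\mapsto K^H$ preserves colimits and monomorphisms, and $(K\times S)^H=K^H\times S$ for $S\in\sS$. Taking $h=\id$ gives an inclusion $i_K\colon K\to K^H$. If $H$ is trivial, meaning that it contains only identities, then $K^H=K$.

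\subsection{Stratified spaces}

\begin{definition}\label{def:space}
Let $X$ be a space with a function $c\colon X\to\operatorname{Ob}C$ and, for each $x\in X$, a germ at $x$ of functions $y\mapsto\lambda(x,y)\in C(c(x),c(y))$. A \emph{cone} on an open set $U$ is a function $y\mapsto\gamma(y)\in C(a,c(y))$, for a fixed object $a$, such that for each $y\in U$ one has
\[
\gamma(y')=\lambda(y,y')\gamma(y)\quad\text{for $y'$ near $y$.}
\]
We call $X$ \emph{stratified over $C$} if $\lambda(x,x)=\id$ and the germ $\lambda(x,-)$ is represented by a cone, for all $x$.

A \emph{morphism} $X\to X'$ is a continuous map $f$ together with arrows $\theta(x)\colon c(x)\to c(fx)$ in $H$, such that for each $x$
\[
\theta(y)\lambda(x,y)=\lambda(fx,fy)\theta(x)\quad\text{for $y$ near $x$.}
\]
It is \emph{strict} if all $\theta(x)$ are identities. This defines the category $\Top_C$.
\end{definition}

Two cones agree on an open set, and a morphism pulls a cone $\gamma$ back to the cone $y\mapsto\theta(y)^{-1}\gamma(fy)$. Stratifications pull back along continuous maps. In particular $X\times T$ is stratified for any space $T$.

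\begin{example}\label{ex:bases}
(1) If $C$ is a preorder and $H$ is trivial, then $\Top_C$ is the category of spaces over $C$ with its Alexandrov topology. If all objects of $C$ are isomorphic, these are spaces with an arbitrary partition indexed by $\operatorname{Ob}C$.

(2) Cones form a sheaf of presheaves on $C$, with stalk $C(-,c(x))$ at $x$. Conversely, a sheaf with representable stalks gives a stratification once representations of the stalks are chosen. Thus, if $H$ contains all isomorphisms, $\Top_C$ is equivalent to the category of spaces with a sheaf $\mathcal F$ as in \cite{Weiss}, a morphism being a map $f$ with an isomorphism $\mathcal F\cong f^*\mathcal F'$. For a non-trivial group this is the category of principal bundles, which has no terminal object.

(3) Given a flag $\sigma\colon[n]\to C$, every space stratified over the poset $[n]$ becomes stratified over $C$. We call the map to $[n]$ the \emph{level}, written $\lev$. Continuous maps preserving levels are strict morphisms. On $|\Delta^n|$, with vertices $e_0,\dots,e_n$, we always use $\lev(x)=\max\supp(x)$.
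\end{example}

A map of bases is a functor $F\colon C\to C'$ with $F(H)\subset H'$. It induces functors $F_*$ on stratified spaces and on stratified simplicial sets. The objects of $\Strat$ are pairs $(C,X)$ with $X\in\Top_C$, and a morphism is a map of bases $F$ with a morphism $F_*X\to X'$. The category $\sStrat$ is defined in the same way.

\subsection{Blocks and chains}

Let $\tau$ be a flag. Declare vertices $v\le w$ equivalent if $\tau_{vw}\in H$. This is an equivalence relation, since $H$ has the two-out-of-three property in $C$. Its classes need not be intervals.

\begin{definition}
A \emph{block} $\alpha$ of $\tau$ with source $b\in C$ is an equivalence class of vertices, together with arrows $\alpha_v\colon b\to\tau_v$ in $H$ for $v$ in the class, such that $\tau_{vw}\alpha_v=\alpha_w$. We write $v\in\alpha$ for the vertices of the class. We write $\alpha\le\beta$ if there are $v\in\alpha$ and $w\in\beta$ with $v\le w$. In that case
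\[
\langle\alpha,\beta\rangle=\beta_w^{-1}\tau_{vw}\alpha_v
\]
does not depend on $v$ and $w$, as one sees by comparing with $\min\alpha$ and $\max\beta$.

Let $\sigma\colon[n]\to C$ be another flag. A \emph{$\sigma$-chain} in $\tau$ is a tuple of blocks $(\alpha_0,\dots,\alpha_n)$ admitting a \emph{selection} $v_0\le\dots\le v_n$ with $v_i\in\alpha_i$, and such that $\langle\alpha_i,\alpha_j\rangle=\sigma_{ij}$ for $i\le j$. The set of $\sigma$-chains is denoted $\Ch_\sigma(\tau)$.
\end{definition}

Each vertex $v$ and arrow $h\colon b\to\tau_v$ of $H$ determine a unique block $[v,h]$. A map of flags $p$ acts on blocks by $[v,h]\mapsto[pv,h]$. This action is injective and preserves chains. If $p$ is surjective, it is bijective on blocks and on chains.

The \emph{carrier} of a point $z\in|K|$ is the non-degenerate simplex containing $z$ in its interior. The blocks and chains of $z$ are those of the flag of its carrier. If $z$ is the image of $t\in|\Delta^\tau|$ under a simplex $\Delta^\tau\to K$, they are identified with the blocks and chains of $\tau|_{\supp t}$. So blocks of $z$ are also blocks of $\tau$ that meet $\supp t$.

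Let the vertex $v$ occupy the interval $I_v=(t_0+\dots+t_{v-1},\,t_0+\dots+t_v]$. For a block $\alpha$, put $A_\alpha=\bigcup_{v\in\alpha}I_v$. Let $u_\alpha$ be the step function on $(0,1]$ with value $\alpha_v$ on $I_v$ for $v\in\alpha$, and with a dummy value outside $A_\alpha$. It depends only on $z$ and $\alpha$. The distance between two step functions is the Lebesgue measure of the set where they differ.

\begin{definition}
A \emph{continuous block} along a continuous map $g\colon Y\to|K|$ is a choice of a block $\alpha(y)$ of $g(y)$ for every $y$, such that $y\mapsto u_{\alpha(y)}$ is continuous.
\end{definition}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item Every block $\alpha$ of a point $x\in|K|$ extends to a continuous block $y\mapsto\alpha^y$ on an open neighborhood $U_\alpha$ of $x$. On the preimage of $U_\alpha$ in a simplex $|\Delta^\tau|$, it is locally given by a fixed block of $\tau$.
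\item Two continuous blocks along $g$ agree on an open and closed set.
\item If continuous blocks form a $\sigma$-chain at a point, they do so near that point.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta\neq\beta'$ are blocks of the same point, then $u_\beta$ and $u_{\beta'}$ differ everywhere on $A_\beta$. So the distance between two blocks is either $0$ or at least $\meas A_\beta>0$. Both this distance and $\meas A_\beta$ vary continuously, which gives (2).

For (1), let $U_\alpha$ be the set of points $y$ having a block $\beta$ such that $u_\beta=u_\alpha$ on more than half of $A_\alpha$. Such a block is unique; call it $\alpha^y$. For a fixed block $\beta$ of $\tau$, the function $u_\beta$ depends continuously on $t\in|\Delta^\tau|$. Hence the preimage of $U_\alpha$ in $|\Delta^\tau|$ is a disjoint union of open sets, on each of which $\alpha^y$ is a fixed block. Since $|K|$ has the quotient topology, (1) follows.

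By (1) and (2), it is enough to prove (3) for the blocks $\alpha_i^y$ on $\bigcap_iU_{\alpha_i}$. In each simplex, the set where they form a $\sigma$-chain is open, because a selection remains one when the support grows.
\end{proof}

\subsection{The realization and its adjoint}

For $z\in|K|$, let $\ell(z)=[v,\id]$, where $v$ is the last vertex of the carrier. Let $c(z)$ be the source of $\ell(z)$, and set
\[
\lambda(x,y)=\langle\ell(x)^y,\ell(y)\rangle .
\]
The function $y\mapsto\langle\alpha^y,\ell(y)\rangle$ is a cone on $U_\alpha$. Indeed, by Lemma \ref{lem:blocks}(3), for $y'$ near $y$ the blocks $\alpha^{y'},\ell(y)^{y'},\ell(y')$ admit a selection, and $\langle\alpha^{y'},\ell(y)^{y'}\rangle=\langle\alpha^y,\ell(y)\rangle$. We obtain a stratified space $|K|_C$, usually written $|K|$. Maps in $\sS_C$ preserve blocks and step functions, so they induce strict morphisms. For $K=\Delta^\tau$ we recover Example \ref{ex:bases}(3), and $|\Delta^\tau\times\Delta^q|=|\Delta^\tau|\times|\Delta^q|$.

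\begin{remark}\label{rem:top}
A morphism $(f,\theta)\colon Y\to|K|$ is determined by $f$ and the \emph{top blocks} $\omega(y)=[v,\theta(y)]$, where $v$ is the last vertex of $f(y)$. In these terms, the condition of Definition \ref{def:space} reads
\[
\langle\omega(y)^{f(y')},\omega(y')\rangle=\lambda(y,y')\quad\text{for $y'$ near $y$.}
\]
Note also that $\langle\alpha,\beta\rangle=\id$ if and only if $\alpha=\beta$.
\end{remark}

\begin{lemma}
The functor $|-|_C$ is left adjoint to $\Sing_C$, where the simplices of $\Sing_C(X)$ over $\tau$ are the morphisms $|\Delta^\tau|\to X$. These adjunctions assemble to an adjunction between $\sStrat$ and $\Strat$.
\end{lemma}

\begin{proof}
A map $K\to\Sing_C(X)$ gives a continuous map $f\colon|K|\to X$ and a function $\theta$, which restrict to a morphism on every simplex. Fix $x\in|K|$. On a neighborhood of $x$, the functions $\lambda(x,y)$ and $\theta(y)^{-1}\lambda(fx,fy)\theta(x)$ of $y$ pull back to cones in every simplex. The set where they agree is therefore open, and it contains $x$. So $(f,\theta)$ is a morphism, which proves the first claim. For a map of bases $F$, the same argument shows that the identity $|F_*K|\to F_*|K|$ is a strict morphism. Hence the two stratifications coincide, and the second claim follows.
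\end{proof}

\subsection{Homotopy links}

\begin{definition}
For a flag $\sigma$, $K\in\sS_C$ and $X\in\Top_C$, set
\[
\Hol_\sigma(K)=\Map(\Delta^\sigma,K^H),\qquad \Hol_\sigma(X)=\Map(\Delta^\sigma,\Sing_CX).
\]
Thus a $q$-simplex of $\Hol_\sigma(X)$ is a morphism $|\Delta^\sigma|\times|\Delta^q|\to X$. A map in $\sS_C$ or $\Top_C$ is a \emph{weak equivalence} if it induces weak equivalences on $\Hol_\sigma$ for all $\sigma$. A map in $\sStrat$ or $\Strat$ is a weak equivalence if it consists of an isomorphism of bases and a weak equivalence over the target base.
\end{definition}

Over a poset only flags without repetition matter, and these are the weak equivalences of \cite{DW}. For spaces this holds by definition, and for simplicial sets it is \cite[Corollary 6.2]{DW}.

If $S=K^H$ or $S=\Sing_CX$, the inclusion $i_S$ has a retraction $a\colon S^H\to S$. In the first case it composes natural transformations. In the second it sends $((f,\theta),h)$ to the morphism $(f,\,x\mapsto\theta(x)h_{\lev x})$.

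\begin{lemma}\label{lem:action}
The map $a\colon S^H\to S$ is a trivial Kan fibration over $N(C)$. In particular, it induces weak equivalences on all $\Map(\Delta^\sigma,-)$.
\end{lemma}

\begin{proof}
The preimages of a simplex over $\sigma$ correspond bijectively to arbitrary choices of arrows $h_i\in H$ with source $\sigma_i$, one for each vertex. So vertices lift, and in positive dimension every lift of the boundary of a simplex extends uniquely.
\end{proof}

\section{Simplicial homotopy links preserve homotopy pushouts}\label{sec:simp}

In this section we determine the simplicial homotopy links of a simplex, and their behavior under gluing.

\begin{lemma}\label{lem:simplex}
The components of $\Hol_\sigma(\Delta^\tau)$ are contractible and are indexed by $\Ch_\sigma(\tau)$.
\end{lemma}

\begin{proof}
The simplicial set $(\Delta^\tau)^H$ is the nerve of the set of pairs $(v,h\colon b\to\tau_v)$, with $h\in H$, preordered by $v$. So $\Hol_\sigma(\Delta^\tau)$ is the nerve of a category whose objects are the sequences $(v_i,h_i)_i$ lying over $\sigma$. There is one arrow from $(v_i,h_i)_i$ to $(v'_i,h'_i)_i$ if $v_i\le v'_i$ and $[v_i,h_i]=[v'_i,h'_i]$ for all $i$, and none otherwise. This category is the disjoint union, over all $\sigma$-chains, of their posets of selections. Each of these posets is finite, non-empty and closed under pointwise maximum, so it has a greatest element.
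\end{proof}

\begin{proposition}\label{prop:excision}
The functor $\Hol_\sigma\colon\sS_C\to\sS$ preserves coproducts and filtered colimits. It sends pushouts along monomorphisms to homotopy pushouts.
\end{proposition}

\begin{proof}
The first claim holds because $\Delta^\sigma\times\Delta^q$ is finite and connected. For the second, it suffices to treat $\Map(\Delta^\sigma,-)$, since $(-)^H$ preserves colimits and monomorphisms.

Order $[n]\times[q]$ lexicographically, and let $\sigma[q]$ be the flag $[n]\times[q]\to[n]\to C$. Define $\Link_\sigma(K)_q=\sS_C(\Delta^{\sigma[q]},K)$. This functor preserves colimits and monomorphisms. It is therefore enough to connect it to $\Map(\Delta^\sigma,-)$ by natural weak equivalences.

We have $\Link_\sigma(K\times\Delta^1)=\Link_\sigma(K)\times E$, where $E_q$ is the set of monotone maps $[n]\times[q]\to[1]$. The simplicial set $E$ is connected, since two monotone maps $[n]\to[1]$ that differ in one place span an edge. Hence $\Link_\sigma$ sends simplicial homotopy equivalences to weak equivalences.

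Now consider the bisimplicial set $B_{p,q}=\sS_C(\Delta^{\sigma[q]}\times\Delta^p,K)$. For every $q$, the map $B_{\bullet,0}\to B_{\bullet,q}$ is a weak equivalence, because $\sigma[q]\to\sigma$ is surjective. For every $p$, the map $B_{0,\bullet}\to B_{p,\bullet}$ is obtained by applying $\Link_\sigma$ to the homotopy equivalence $K\to K^{\Delta^p}$, where the cotensor is taken in $\sS_C$. Passing to the diagonal gives weak equivalences
\[
\Map(\Delta^\sigma,K)=B_{\bullet,0}\longrightarrow\operatorname{diag}B\longleftarrow B_{0,\bullet}=\Link_\sigma(K).\qedhere
\]
\end{proof}

\section{Realization preserves homotopy links}\label{sec:real}

Let $\eta\colon K\to\Sing_C|K|$ be the unit. This section proves the following comparison.

\begin{theorem}\label{thm:links}
For every $K\in\sS_C$ and every flag $\sigma$, the map $a\circ\eta^H\colon K^H\to\Sing_C|K|$ induces a weak equivalence
\[
\Hol_\sigma(K)\longrightarrow\Hol_\sigma(|K|).
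\]
\end{theorem}

Fix $\sigma\colon[n]\to C$. The idea is to remove the vertices of an exit simplex one after another, keeping a block as a record of each. Before a vertex can be removed, the simplex has to be shrunk towards it (Lemma \ref{lem:shrink}). Afterwards the vertex can be recovered from its block (Lemma \ref{lem:remove}). What remains in the end is a point of $|K|$ with a $\sigma$-chain. The space of such points behaves well under gluing (Lemma \ref{lem:U}), which reduces the theorem to the case of a simplex.

\subsection{Truncating at a block}

Let $\alpha$ be a block of a point $z$ represented by $t\in|\Delta^\tau|$. Put $\varrho(b)=\meas(A_\alpha\cap[b,1])$, and define $t^\alpha\in|\Delta^\tau|$ by
\[
t^\alpha_v=\int_{I_v}\varrho\ \Big/\int_0^1\varrho .
\]
This is compatible with maps of flags. So for $s\in[0,1]$, the image $r_s(z,\alpha)\in|K|$ of $(1-s)t^\alpha+st$ is well defined, and $r_1(z,\alpha)=z$.

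For $s>0$ the support is that of $t$, so $r_s(z,\alpha)$ has the same blocks and chains as $z$. For $s=0$ the support consists of the vertices of $\supp t$ up to and including the last one that lies in $\alpha$. Hence $\alpha$ contains the last vertex of $r_0(z,\alpha)$, and every chain of $z$ ending in $\alpha$ is a chain of $r_0(z,\alpha)$.

\begin{lemma}\label{lem:trunc}
Let $\alpha,\beta$ be continuous blocks along $g\colon Y\to|K|$. The map $(y,s)\mapsto r_s(g(y),\alpha(y))$ is continuous. On the set where $s>0$ or $\beta(y)\le\alpha(y)$, the block $\beta$ is continuous along this map.
\end{lemma}

\begin{proof}
The claim is local. By Lemma \ref{lem:blocks} we may assume that $g$ is the inclusion of an open set $U$, and that $\alpha$ and $\beta$ are locally fixed blocks in each simplex. The product $U\times[0,1]$ has the quotient topology, so we may work in one simplex. There the formulas are continuous.
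\end{proof}

\subsection{Removing the vertices of an exit simplex}

Let $D_k\subset|\Delta^\sigma|$ be the face spanned by $e_k,\dots,e_n$. We say that a chain has \emph{type} $(i_0,\dots,i_r)$ if it is a chain for the flag $\sigma_{i_0}\to\dots\to\sigma_{i_r}$.

\begin{definition}
Let $0\le k\le n$ and $T=|\Delta^q|$. A $q$-simplex of $F_k$ consists of a morphism $(f,\omega)\colon D_k\times T\to|K|$ and continuous blocks $\alpha_0,\dots,\alpha_{k-1}$ along $f$, such that $(\alpha_0,\dots,\alpha_{k-1},\omega)$ is a chain of type $(0,\dots,k-1,j)$ at each point of level $j$.

A $q$-simplex of $G_k$ is defined in the same way, with one more continuous block $\alpha_k$, and with $(\alpha_0,\dots,\alpha_k,\omega)$ of type $(0,\dots,k,j)$.

Finally, $V_\sigma(K)$ is the space of tuples $(z,\alpha_0,\dots,\alpha_n)$, where $z\in|K|$ and $(\alpha_i)$ is a $\sigma$-chain of $z$ such that $\alpha_n$ contains the last vertex. It has the coarsest topology making $z$ and the $u_{\alpha_i}$ continuous.
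\end{definition}

In $G_k$ we have $\alpha_k=\omega$ on $\{e_k\}\times T$. By Lemma \ref{lem:blocks}(2), forgetting $\alpha_k$ is therefore an inclusion $G_k\subset F_k$. Restriction to $D_{k+1}$ gives a map $G_k\to F_{k+1}$. We get a zigzag, natural in $K$:
\begin{equation}\label{eq:zigzag}
\Hol_\sigma(|K|)=F_0\supset G_0\to F_1\supset G_1\to\dots\to F_n\supset G_n=\Sing V_\sigma(K).
\end{equation}

\begin{lemma}\label{lem:shrink}
The inclusion $G_k\subset F_k$ is a weak equivalence.
\end{lemma}

\begin{proof}
For $0<\epsilon\le1$, let $d_\epsilon\colon D_k\to D_k$ be the map $x\mapsto(1-\epsilon)e_k+\epsilon x$. These maps preserve levels. Precomposition with them, with $\epsilon$ allowed to depend continuously on $T$, preserves $F_k$ and $G_k$. Hence $d_\epsilon^*$ is simplicially homotopic to the identity of the pair $(F_k,G_k)$. By compactness of disks, it suffices to show that $d_\epsilon^*$ sends any given simplex of $F_k$ into $G_k$ for all small $\epsilon$.

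Let $t\in T$, and extend $\omega(e_k,t)$ to a continuous block $\alpha_k$ near $(e_k,t)$. On a smaller neighborhood, $(\alpha_0,\dots,\alpha_k)$ is a chain of type $(0,\dots,k)$ by Lemma \ref{lem:blocks}(3), and $\langle\alpha_k,\omega\rangle=\sigma_{kj}$ at points of level $j$ by Remark \ref{rem:top}. Since $\omega$ contains the last vertex, $(\alpha_0,\dots,\alpha_k,\omega)$ is then a chain of the required type.

We may take this neighborhood of the form $d_\epsilon(D_k)\times O$ with $O\subset T$ open. Finitely many such $O$ cover $T$, so we may use a single $\epsilon$. The locally defined blocks $\alpha_k$ all equal $\omega$ on $\{e_k\}\times T$, and $d_\epsilon(D_k)$ is connected. By Lemma \ref{lem:blocks}(2), they glue to a continuous block on $d_\epsilon(D_k)\times T$.
\end{proof}

\begin{lemma}\label{lem:remove}
For $k<n$, the restriction $G_k\to F_{k+1}$ is a homotopy equivalence.
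\end{lemma}

\begin{proof}
Let $(f,\omega,\alpha_0,\dots,\alpha_k)$ be a simplex of $G_k$ or of $F_{k+1}$. It is defined on $D\times T$, with $D=D_k$ or $D=D_{k+1}$. Give a point $(x,s)\in D\times[0,1]$ the level of $x$ if $s>0$, and the level $k$ if $s=0$. Define
\[
\hat f(x,s,t)=r_s\big(f(x,t),\alpha_k(x,t)\big),\qquad
\hat\omega(x,s,t)=\begin{cases}\omega(x,t)&s>0,\\ \alpha_k(x,t)&s=0.\end{cases}
\]
By Lemma \ref{lem:trunc}, $\hat f$ is continuous and $\alpha_0,\dots,\alpha_k$ are continuous along it. The block $\hat\omega$ contains the last vertex, and $(\alpha_0,\dots,\alpha_k,\hat\omega)$ has type $(0,\dots,k,j)$ at points of level $j$.

The pair $(\hat f,\hat\omega)$ satisfies the condition of Remark \ref{rem:top}. At a point with $s>0$, blocks continue along $\hat f$ as they do along $f$, so this is the condition for $(f,\omega)$. At a point with $s=0$, the continuation of the top block is $\alpha_k$, and the condition follows from the type of the chain. Consequently, pulling back along any level-preserving map $D_k\to D\times[0,1]$ gives a simplex of $G_k$, naturally in $T$.

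Let $p\colon D_k\to D_{k+1}$ be the affine retraction with $p(e_k)=e_{k+1}$. The map $x\mapsto(p(x),1-x_k)$ preserves levels and equals $x\mapsto(x,1)$ on $D_{k+1}$. So it defines a section $F_{k+1}\to G_k$. On the other hand, consider the three maps $D_k\to D_k\times[0,1]$ given by
\[
x\mapsto(x,1),\qquad x\mapsto(x,1-x_k),\qquad x\mapsto(p(x),1-x_k).
\]
The straight-line homotopies from the first to the second and from the second to the third preserve levels. They connect the identity of $G_k$ to the composite $G_k\to F_{k+1}\to G_k$.
\end{proof}

\subsection{Comparing the homotopy links}

\begin{lemma}\label{lem:U}
The components of $V_\sigma(\Delta^\tau)$ are contractible and are indexed by $\Ch_\sigma(\tau)$. If $K=L\cup_{\partial\Delta^\tau}\Delta^\tau$ is finite, then $V_\sigma$ sends this pushout to a homotopy pushout.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:blocks}, $V_\sigma(\Delta^\tau)$ is the topological disjoint union, over $\alpha\in\Ch_\sigma(\tau)$, of the sets
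\[
V^\alpha=\{t\in|\Delta^\tau|\ :\ \supp t\text{ contains a selection of }\alpha,\ \max\supp t\in\alpha_n\}.
\]
Each is non-empty and convex, which proves the first claim.

The intersection of $V^\alpha$ with $|\partial\Delta^\tau|$ is a finite union of relatively closed convex sets, so it is a metrizable ANR. A closed inclusion of metrizable ANRs is a cofibration (see \cite{Hu} for these facts). Hence $V_\sigma(\partial\Delta^\tau)\subset V_\sigma(\Delta^\tau)$ is a closed cofibration.

For any map $K'\to K$ we have $V_\sigma(K')=V_\sigma(K)\times_{|K|}|K'|$. So the square in question is a pushout of sets. Moreover, $V_\sigma(L)\sqcup V_\sigma(\Delta^\tau)\to V_\sigma(K)$ is a base change of the proper surjection $|L|\sqcup|\Delta^\tau|\to|K|$. It is thus a closed surjection, and the square is a pushout of spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Both sides are the union of their values on the finite subobjects of $K$, so we may assume that $K$ is finite. By Lemmas \ref{lem:shrink} and \ref{lem:remove}, all maps in \eqref{eq:zigzag} are weak equivalences. By Proposition \ref{prop:excision} and Lemma \ref{lem:U}, both sides send the attachment of a simplex to a homotopy pushout. Induction on the dimension and on the number of simplices reduces us to $K=\Delta^\tau$.

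In that case both sides have contractible components indexed by $\Ch_\sigma(\tau)$, and we only need to check that the indices match. Let $(v_i)$ be a selection of a chain $\alpha$. The corresponding vertex of $\Hol_\sigma(\Delta^\tau)$ is sent to the affine simplex $e_i\mapsto v_i$, with top block $\alpha_j$ at points of level $j$. A straight-line homotopy with the same top blocks joins it to the affine simplex
\[
e_i\mapsto\frac{v_0+\dots+v_i}{i+1}.
\]
The latter sends points of level $j$ to points with support $\{v_0,\dots,v_j\}$. So for each $k$, its restriction to $D_k$, with the fixed blocks $\alpha_0,\dots,\alpha_k$, is a vertex of $G_k$. For $k=n$ this vertex lies in $V^\alpha$.
\end{proof}

\section{Equivalence of homotopy theories and applications}\label{sec:equiv}

\subsection{The equivalence}

\begin{recollection}\label{rec:DK}
Suppose that two adjoint functors preserve weak equivalences, and that their unit and counit are weak equivalences. Then they induce inverse equivalences of homotopy categories and of simplicial localizations \cite[Corollary 3.6]{DK}.
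\end{recollection}

\begin{theorem}\label{thm:main}
In each of the adjunctions $\sS_C\leftrightarrow\Top_C$ and $\sStrat\leftrightarrow\Strat$, both functors preserve and reflect weak equivalences, and the unit and counit are weak equivalences. In particular, Theorem \ref{thm:A} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:action}, the natural map $\Hol_\sigma(\Sing_CX)\to\Hol_\sigma(X)$ is a weak equivalence. So $\Sing_C$ preserves and reflects weak equivalences. The same lemma and Theorem \ref{thm:links} show that the unit is a weak equivalence. By naturality of the unit, $|-|_C$ preserves and reflects weak equivalences. By the triangle identity, the counit is a weak equivalence. The global unit and counit are those over the individual bases, so the global statement follows. Finally, apply Recollection \ref{rec:DK}.
\end{proof}

\subsection{The model category and diagrams}

\begin{proposition}\label{prop:model}
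The monomorphisms and the weak equivalences define a combinatorial simplicial model structure on $\sS_C$. If $K$ is fibrant, then $\Map(\Delta^\sigma,K)\to\Hol_\sigma(K)$ is a weak equivalence for all $\sigma$.
\end{proposition}

Call a map a \emph{strict equivalence} if it induces weak equivalences on all $\Map(\Delta^\sigma,-)$. These are the weak equivalences for trivial $H$. In general, $f$ is a weak equivalence if and only if $f^H$ is a strict equivalence.

\begin{proof}
We check the hypotheses of Smith's theorem \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Beke}. The weak equivalences are the preimage of those of $\sS$ under a set of accessible functors. So they satisfy two-out-of-three and the solution set condition, and are closed under retracts. Maps with the right lifting property for monomorphisms are simplicial homotopy equivalences, hence weak equivalences. Trivial cofibrations are stable under pushout and transfinite composition by Proposition \ref{prop:excision}. This gives the model structure. Since $\Hol_\sigma(K\times S)=\Hol_\sigma(K)\times S^{\Delta^n}$, the tensor preserves weak equivalences in each variable, and the pushout-product axiom follows.

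Both $(i_K)^H$ and $i_{K^H}$ are sections of $a\colon K^{HH}\to K^H$. By Lemma \ref{lem:action} they are strict equivalences. In particular, $i_K$ is a trivial cofibration. If $K$ is fibrant, $i_K$ has a retraction $r$, which is a weak equivalence. Then $i_Kr=r^Hi_{K^H}$ is a strict equivalence, and $ri_K=\id$. So $i_K$ is a strict equivalence.
\end{proof}

Let $R(C)$ be the full subcategory of $\Ho\sS_C$ on the objects $\Delta^\sigma$. By Proposition \ref{prop:model}, $\Hol_\sigma$ is the derived mapping space out of $\Delta^\sigma$. By Lemma \ref{lem:simplex}, the morphisms from $\Delta^\sigma$ to $\Delta^\tau$ in $R(C)$ are therefore the $\sigma$-chains in $\tau$.

\begin{theorem}\label{thm:diagrams}
The functors $\Hol_\sigma$ identify the $\infty$-categories underlying $\sS_C$ and $\Top_C$ with the $\infty$-category of presheaves of spaces on $R(C)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} it suffices to treat $\sS_C$, whose underlying $\infty$-category is presentable. By Lemma \ref{lem:simplex}, its full subcategory on the $\Delta^\sigma$ has discrete mapping spaces, so it is $R(C)$. The functors corepresented by these objects are jointly conservative by definition, and they preserve all colimits by Proposition \ref{prop:excision}. A presentable $\infty$-category with such a small full subcategory is the $\infty$-category of presheaves on it \cite[Corollary 5.1.6.11]{HTT}.
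\end{proof}

\begin{example}
Let $C$ be a preorder and $H$ trivial. Then $R(C)$ is equivalent to the poset of non-empty words $c_0\le\dots\le c_n$ with $c_i\neq c_{i+1}$, ordered by the subword relation. For a poset these are the regular flags of \cite{DW}. For spaces partitioned into two arbitrary subsets, the homotopy links are indexed by the alternating words $0,1,01,10,010,101,\dots$.
\end{example}

Since $\Map(K,\Sing_CX)$ is the simplicial set of morphisms $|K|\times|\Delta^\bullet|\to X$, Theorem \ref{thm:main} and Proposition \ref{prop:model} also extend the embedding theorem of \cite[Section 5.2]{DW}.

\begin{corollary}
If $\Sing_CX$ is fibrant, then $\Ho\Top_C(|K|,X)$ is the set of stratified homotopy classes of morphisms $|K|\to X$.\qed
\end{corollary}

\subsection{The stratified homotopy hypothesis}

\begin{theorem}\label{thm:all}
The functor $\Exit$ induces an equivalence $\Strat[W^{-1}]\simeq\mathrm{Cat}_\infty$. The same holds if one only allows bases with trivial $H$, or only bases in which $H$ contains all isomorphisms.
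\end{theorem}

For the proof we need to compare weak equivalences with Joyal equivalences.

\begin{recollection}
Marked simplicial sets form a simplicial model category whose cofibrations are the monomorphisms \cite[Section 3.1]{HTT}. The tensor with $S$ is the product with $S$, all edges of $S$ being marked. The fibrant objects are the quasi-categories $Q$ with their equivalences marked, written $Q^{\eq}$. An isofibration of quasi-categories gives a fibration between the corresponding fibrant objects \cite[Proposition B.2.7]{HA}.
\end{recollection}

For $K\in\sS_C$, let $K^\natural$ be $K$ with the edges over $H$ marked. Call $K$ \emph{saturated} if all these edges are invertible in $\hc K$.

\begin{lemma}\label{lem:Joyal}
\begin{enumerate}
\item Strict equivalences are weak equivalences.
\item A weak equivalence between saturated objects is a Joyal equivalence.
\item For every $X\in\Top_C$, the object $\Sing_CX$ is saturated.
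\item If $K$ is a quasi-category and $K\to N(C)$ is a conservative isofibration, then $K$ is fibrant in $\sS_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a functor from $\sS_C$ to a simplicial model category that preserves colimits and tensors and sends monomorphisms to cofibrations. We first show that $\Phi$ sends strict equivalences to weak equivalences.

Let $\mathcal J$ be the set of pushout-products of the maps $\partial\Delta^\sigma\to\Delta^\sigma$ with the horn inclusions of $\sS$. Relative $\mathcal J$-cell complexes are sent by $\Phi$ to trivial cofibrations. They are also strict equivalences, by Proposition \ref{prop:model} for trivial $H$. By the small object argument, it suffices to treat a strict equivalence $K\to L$ between objects with the extension property for $\mathcal J$. For such objects, $\Map(-,K)$ and $\Map(-,L)$ send monomorphisms to Kan fibrations. By induction on skeleta, $\Map(A,K)\to\Map(A,L)$ is a weak equivalence for every $A$. So $K\to L$ is a simplicial homotopy equivalence, and $\Phi$ preserves those.

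Taking $\Phi=\id$ gives (1). Now take $\Phi=(-)^\natural$. The natural projection $K^H\to K$, $(\kappa,h)\mapsto\kappa$, is a trivial Kan fibration, by the argument of Lemma \ref{lem:action}. An edge is marked if and only if its image is. So $(K^H)^\natural\to K^\natural$ is a trivial fibration of marked simplicial sets. It follows that $(-)^\natural$ preserves all weak equivalences.

If $K$ is saturated and $Q$ is a quasi-category, the mapping space from $K^\natural$ to $Q^{\eq}$ is the maximal Kan complex in $\operatorname{Fun}(K,Q)$. This gives (2). For (4), let $A\to B$ be a trivial cofibration. By conservativity, a map $A\to K$ over $N(C)$ is a marked map $A^\natural\to K^{\eq}$. It extends to $B^\natural$ over $N(C)^{\eq}$, since $K^{\eq}\to N(C)^{\eq}$ is a fibration.

For (3), let $\tau$ be a flag in $H$. The arrows $\tau_{0v}$ define an isomorphism between $|\Delta^\tau|$ and a simplex with constant flag. So $|\Delta^\tau|$ retracts in $\Top_C$ onto each of its horns. As $N(H)$ is a Kan complex, the part of $\Sing_CX$ over $N(H)$ is a Kan complex, and its edges are invertible.
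\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In each of the three cases, $\Exit$ has a left adjoint, which sends $K$ to the realization of $K\to N(\hc K)$. Here $H$ is trivial in the first two cases and contains all isomorphisms in the third. As an object over $\hc K$, the simplicial set $K$ is saturated. By Theorem \ref{thm:main} and Lemma \ref{lem:Joyal}, the unit $K\to\Exit|K|$ is a Joyal equivalence. Hence the left adjoint sends Joyal equivalences to $W$, and the counit lies in $W$. By Recollection \ref{rec:DK}, $\Strat[W^{-1}]$ is equivalent to the localization of $\sS$ at the Joyal equivalences, which is $\mathrm{Cat}_\infty$.
\end{proof}

\section{Spaces whose exit paths form a quasi-category}\label{sec:fibrant}

Throughout this section, $K$ is a quasi-category and $K\to N(C)$ is a conservative isofibration. An example is $K\to N(\hc K)$ for any quasi-category $K$ and any choice of $H$.

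\begin{theorem}\label{thm:fibrant}
There is a Hausdorff space $BK\in\Top_C$ such that $\Sing_C(BK)$ is a quasi-category, together with a weak equivalence $\Sing_C(BK)\to K$ that is also a Joyal equivalence.
\end{theorem}

The space $BK$ is Segal's unravelled classifying space \cite{Segal}, with the coarse topology of Milnor's join \cite{Milnor}. We first check that neither the unravelling nor the change of topology affects homotopy links, and then fill inner horns.

\subsection{The coarse realization}

Let $L=K^\N$ be the simplicial set whose non-degenerate $m$-simplices are the pairs of a simplex $\kappa\in K_m$ and \emph{indices} $i_0<\dots<i_m$ in $\N$. Faces are taken in both entries. We stratify $L$ through the projection $\pi\colon L\to K$.

A point of $|L|$ has barycentric coordinates $t_i$, for $i\in\N$. For a non-degenerate simplex $\nu$, let $\St(\nu)$ be the set of points whose carrier has $\nu$ as a face. For a point $z$, let $\St(z)$ be the star of its carrier.

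\begin{definition}
The space $BK$ is the set $|L|$ with the coarsest topology for which all $t_i$ are continuous and all stars are open. The object $c(z)$ is that of the last vertex of $z$. For $y\in\St(x)$, the arrow $\lambda(x,y)$ is that of the edge, in the carrier of $y$, from the last vertex of $x$ to the last vertex of $y$.
\end{definition}

This space is Hausdorff, since distinct points with equal coordinates have disjoint stars. In the $\Delta$-generated setting one passes to its $\Delta$-ification at the end, which does not change $\Sing_C$. The identity $|L|\to BK$ is a strict morphism, and an embedding on each finite subcomplex. As the coordinates sum to $1$, they define a continuous map $BK\to\ell^1(\N)$.

We will use the following consequence of the definition. Suppose that $g\colon Y\to BK$ is continuous, that $g'$ has continuous coordinates, and that the carrier of $g'(y)$ is always a face of that of $g(y)$. Then $g'$ is continuous. This applies to the truncations $r_s$. It also applies to the classical cutoff $b_\epsilon$, which replaces each $t_i$ by $\max(t_i-\epsilon,0)$ and renormalizes, and which is defined when $\max_it_i>\epsilon$. For $\epsilon>0$ and $z$ close enough to $z_0$, the point $b_\epsilon(z)$ lies in the closed carrier of $z_0$.

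\begin{lemma}\label{lem:coarse}
The maps $\pi\colon L\to K$ and $L\to\Sing_C(BK)$ are weak equivalences.
\end{lemma}

\begin{proof}
For $\pi$, we may assume that $H$ is trivial, by Lemma \ref{lem:Joyal}(1). The construction $K\mapsto K^\N$ makes sense on all of $\sS_C$, and preserves colimits and monomorphisms. By Proposition \ref{prop:excision}, we may thus replace $K$ by $\Delta^\tau$. Then $L$ is the nerve of the poset of pairs $(v,i)$, where $(v,i)<(w,j)$ if $v\le w$ and $i<j$. As in Lemma \ref{lem:simplex}, $\Hol_\sigma(L)$ is a disjoint union of nerves of posets, one for each $\sigma$-chain. Each of these posets is directed: the greatest selection, with large increasing indices, bounds any finite subset. So $\pi$ is a weak equivalence.

For the second map, by Theorem \ref{thm:main} it suffices to show that $|L|\to BK$ is a weak equivalence. In $BK$, a block of $x$ continues to the points of $\St(x)$ by inclusion of faces, and this is a continuous block. Parts (2) and (3) of Lemma \ref{lem:blocks} follow as before, and so does Remark \ref{rem:top}. Lemma \ref{lem:trunc} holds by the continuity criterion above. Nothing else about the target was used in Lemmas \ref{lem:shrink} and \ref{lem:remove}. So $BK$ also has a zigzag \eqref{eq:zigzag} of weak equivalences, and it receives a map from that of $|L|$. It ends in $\Sing V'$, where $V'$ is the set $V_\sigma(L)$ topologized using $BK$. It remains to compare $V_\sigma(L)$ with $V'$.

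Let $Z\subset V'$ be compact. There is $\epsilon>0$ such that every point of $Z$ has a selection whose vertices all have coordinate greater than $\epsilon$. Deform $(z,\alpha)\in Z$ first through $r_s(z,\alpha_n)$, with $s$ going from $1$ to $0$, and then through $r_0(b_\delta(z),\alpha_n)$, with $\delta$ going from $0$ to $\epsilon$. We keep the chain $\alpha$ throughout. This is a homotopy in $V'$. By compactness it ends over a finite subcomplex of $L$. It moves each point within its closed carrier, so it preserves every finite subcomplex, and over those the two topologies agree. Hence $\Sing V_\sigma(L)\subset\Sing V'$ is a weak equivalence.
\end{proof}

\subsection{Filling inner horns}

\begin{proof}[Proof of Theorem \ref{thm:fibrant}]
By Lemma \ref{lem:coarse}, $L\to\Sing_C(BK)$ is a trivial cofibration, and $K$ is fibrant by Lemma \ref{lem:Joyal}(4). So $\pi$ extends to a weak equivalence $\bar\pi\colon\Sing_C(BK)\to K$. It is a Joyal equivalence by Lemma \ref{lem:Joyal}(2) and (3).

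An inner horn in $\Sing_C(BK)$ lies over a unique flag $\tau\colon[n]\to C$. It is thus a morphism $(f,\theta)\colon\Lambda\to BK$, where $\Lambda=|\Lambda^\tau_k|$ and $0<k<n$. Give $(x,u)\in\Lambda\times[0,1]$ the level of $x$ if $u=0$, and the level $n$ if $u>0$. Every point of $|\Delta^\tau|\setminus\Lambda$ has level $n$. So if $\rho\colon|\Delta^\tau|\to\Lambda$ is any continuous retraction, the map $x\mapsto(\rho(x),\min(1,\operatorname{dist}(x,\Lambda)))$ preserves levels. It therefore suffices to extend $(f,\theta)$ to $\Lambda\times[0,1]$. We will do this by appending new last vertices, lying over $\tau_n$, to an approximation of $f$.

\emph{Step 1: approximation.} Choose $\delta>0$ smaller than $\max_it_i(f(x))$ for all $x\in\Lambda$. For $p=(x,u)$, write $f(p)=f(x)$ and $\theta(p)=\theta(x)$, and put $g(p)=b_{\delta u}(f(x))$. The map $g$ is continuous, and $g(x,0)=f(x)$. Each $p_0\in\Lambda\times(0,1]$ has a neighborhood that $g$ sends into the closed carrier of $f(p_0)$ and that $f$ sends into $\St(f(p_0))$.

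Choose a locally finite triangulation of $\Lambda\times(0,1]$ whose closed simplices lie in such neighborhoods, and whose open simplices each lie over one open face of $\Lambda$. Let $M$ be its barycentric subdivision, with vertices ordered by dimension. For $p=(x,u)\in|M|$, put $j(p)=\lev(x)$. The function $j$ is monotone on the vertices of $M$, and its value at a point is its value at the last vertex of that point. So $\tau\circ j$ stratifies $M$, and the projection $|M|\to\Lambda$ is a strict morphism.

\emph{Step 2: joining $L$ to $M$.} For a non-degenerate simplex $\nu$ of $L$, let $M_\nu\subset M$ consist of the closed simplices that $f$ sends into $\St(\nu)$. Put
\[
J=L\cup M\cup\bigcup_\nu\nu*M_\nu\ \subset\ L*M .
\]
Let $v$ be a vertex of $L$ and $f(p)\in\St(v)$. Let $\gamma(v,p)$ be the arrow of $C$ from $v$ to the last vertex of $f(p)$, followed by $\theta(p)^{-1}$. As a function of $p$, it is the pullback of a cone on $\St(v)$, hence a cone. In a simplex of $M_v$ it therefore depends only on the last vertex of $p$, and $\gamma(v,p')=\tau_{j(p)j(p')}\gamma(v,p)$ for an edge $p\to p'$. By definition it is also compatible with the edges of $\nu$ when $p\in M_\nu$. So labelling each edge $v\to p$ by $\gamma(v,p)$ makes $J$ an object of $\sS_C$.

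Define $|J|\to BK$ by
\[
(1-s)z+sp\ \longmapsto\ (1-s)z+sf(p),\qquad z\in|\nu|,\ p\in|M_\nu|,
\]
the right side being computed in the carrier of $f(p)$. This map is continuous. Equip it with the identity arrow where $s=0$, and with $\theta(p)$ where $s>0$. It is then a morphism. Indeed, where $s>0$ the image has the same carrier as $f(p)$, so the condition is that for $(f,\theta)$. Where $s=0$ it is the definition of $\gamma$. Composing the adjoint map with $\bar\pi$, we obtain a map $J\to K$ over $N(C)$. It equals $\pi$ on $L$, and on $M$ it is the composite
\[
M\longrightarrow\Sing_C\Lambda\longrightarrow\Sing_C(BK)\longrightarrow K .
\]

\emph{Step 3: moving $M$ over $\tau_n$.} The map $\Sing_C\Lambda\to K$ extends to $\Sing_C\Lambda\cup_{\Lambda^\tau_k}\Delta^\tau$, because $K$ is a quasi-category. By Theorem \ref{thm:main}, the inclusion of this union into $\Sing_C|\Delta^\tau|$ is a trivial cofibration. So the map extends further to $\Sing_C|\Delta^\tau|\to K$.

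The homotopy $((x,u),s)\mapsto(1-s)x+se_n$ defines a map $M\times\Delta^1\to\Sing_C|\Delta^\tau|$, with $M\times\{1\}$ lying over the object $\tau_n$. Thus we have a map $J\cup_{M\times\{0\}}(M\times\Delta^1)\to K$. We extend it to
\[
L\cup(M\times\Delta^1)\cup\bigcup_\nu\nu*(M_\nu\times\Delta^1)
\]
by induction on the dimension of $\nu$. The extension for $\nu$ is along the pushout-join of $\partial\nu\subset\nu$ with the left anodyne map $M_\nu\times\{0\}\subset M_\nu\times\Delta^1$. Such a pushout-join is inner anodyne \cite[Lemma 2.1.2.3]{HTT}, so the extension exists.

Restricting to the end $1$ gives a new simplicial map $J\to K$. It equals $\pi$ on $L$, sends $M$ over the object $\tau_n$, and sends an edge $v\to p$ over the arrow $\tau_{j(p)n}\gamma(v,p)$. Now assign to each vertex $p$ of $M$, by induction, an index larger than the indices in the carrier of $f(p)$ and larger than those of its finitely many predecessors. Indices then increase strictly along every non-degenerate simplex of $J$. So the new map lifts to a map $\Psi\colon J\to L$ that is the identity on $L$.

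\emph{Step 4: the extension.} Set $F(x,0)=f(x)$, with the arrow $\theta(x)$. For $p=(x,u)$ with $u>0$, set
\[
F(p)=|\Psi|\big((1-u)g(p)+up\big),
\]
with the identity arrow. By the choice of $M$, this is defined and continuous on each closed simplex of $M$, hence for $u>0$. The last vertex of $F(p)$ is the image of the last vertex of $p$. Since $\Psi(M)$ lies over the object $\tau_n$, the map $F$ is a morphism where $u>0$.

Let $p$ tend to $(x_0,0)$. The coordinates of $F(p)$ are within $2u$ of those of $g(p)$ in $\ell^1$, and the carrier of $g(p)$ is a face of that of $F(p)$. So $F(p)$ tends to $f(x_0)$ in $BK$. Finally, let $v$ be the last vertex of $f(x_0)$. For $p$ near $(x_0,0)$ with $u>0$, we have
\[
\lambda(f(x_0),F(p))\,\theta(x_0)=\tau_{j(p)n}\,\gamma(v,p)\,\theta(x_0)=\tau_{j(p)n}\,\tau_{\lev(x_0)j(p)}=\tau_{\lev(x_0)n}.
\]
The middle equality holds because $(f,\theta)$ is a morphism. Hence $F$ is a morphism on all of $\Lambda\times[0,1]$.
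\end{proof}

\appendix
\section{Triangulable spaces do not suffice}\label{sec:app}

We show here that the space in Theorem \ref{thm:fibrant} cannot in general be a realization. Let $P=\{0<1<2\}$. Let $A$ be the category with objects $0,1,2$ and
\[
A(1,1)=\Z,\qquad A(1,2)=\Z,\qquad A(0,0)=A(2,2)=A(0,1)=A(0,2)=\{*\},
\]
with no other arrows, where $A(1,1)$ acts on $A(1,2)$ by translation. The map $N(A)\to N(P)$ is a conservative isofibration.

\begin{proposition}\label{prop:spiral}
If $K\in\sS_P$ is isomorphic to $N(A)$ in $\Ho\sS_P$, then $\Sing_P|K|$ is not a quasi-category.
\end{proposition}

\begin{proof}
Write $X=|K|$. By Theorem \ref{thm:links}, $X$ has the homotopy links of $N(A)$. So $\Hol_0(X)$ and $\Hol_{12}(X)$ are contractible, and $\Hol_{01}(X)\to\Hol_1(X)$ is a weak equivalence between circles.

Let $O\subset X$ be the open set of points whose carrier has a vertex over $1$, and let $K_1$ be the fiber of $K$ over $1$. Keeping only the coordinates over $1$ and renormalizing gives a map $O\to|K_1|$, which is a homotopy equivalence on the stratum $X_1$. Compose it with a homotopy equivalence $|K_1|\to\R/\Z$ to get $g\colon O\to\R/\Z$.

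Let $Y\subset X$ be the fiber of $|K|\to|N(P)|$ over the midpoint of the edge $12$. It is a CW-complex weakly equivalent to $\Hol_{12}(X)$ \cite[Proposition 4.1 and Theorem 1.4]{DW}, so $g|_Y$ lifts to $\R$. Discarding the coordinates over $0$ and rescaling the others gives a map $O\cap X_2\to Y$, which commutes with $g$ and preserves subcomplexes. Therefore $g|_{O\cap X_2}$ has a lift to $\R$ that is bounded on every finite subcomplex.

Suppose that $\Sing_PX$ is a quasi-category. It is then fibrant by Lemma \ref{lem:Joyal}(3) and (4). So evaluation at the starting point gives Kan fibrations $\Hol_{01}(X)\to\Hol_0(X)$ and $\Hol_{12}(X)\to\Hol_1(X)$, and the second one is surjective.

Let $w$ be any exit path from $X_0$ to $X_1$. It is the first edge of an inner horn, and hence of a stratified triangle $|\Delta^{012}|\to X$. This triangle lies in a finite subcomplex. For each $s>0$, pushing $w|_{[s,1]}$ slightly into the triangle approximates it uniformly by paths in $O\cap X_2$ within that subcomplex. It follows that the lifts of $g\circ w|_{(0,1]}$ to $\R$ are bounded.

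On the other hand, the fiber of $\Hol_{01}(X)\to\Hol_0(X)$ is equivalent to the total space. So there is a loop $(w_u)_{u\in\R/\Z}$ of exit paths with a common starting point, such that $u\mapsto g(w_u(1))$ has degree one. Lift $(u,s)\mapsto g(w_u(s))$ to a map $G\colon\R\times(0,1]\to\R$. Then $G(u+1,s)=G(u,s)+1$. Both $w_0$ and the spiral $s\mapsto w_{1/s}(s)$ are exit paths, so $G(0,s)$ and $G(1/s,s)$ are bounded. But $G(m,1/m)-G(0,1/m)=m$ for every integer $m\ge1$, a contradiction.
\end{proof}

\end{document}
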